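\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ve}{\varepsilon}

\title{On the $K$ property of relative products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Pinsker factor of the relatively independent joining of two systems over a common factor. We show that such a joining of two $K$-automorphisms is $K$ whenever it is weakly mixing, and that a relative square of a $K$-automorphism is $K$ whenever it is ergodic. The common factor may have full entropy. This answers a question of Glasner, Thouvenot and Weiss, who asked it for Bernoulli shifts. The proof rests on a product formula which holds for all countably infinite amenable groups: over a base of completely positive entropy, the Pinsker factor of a relative product is the quotient of a direct product by a compact group. As a consequence we determine all systems which occur as Pinsker factors of relative products of Bernoulli actions.
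\end{abstract}

\section{Introduction}

Every measure preserving system $X$ has a largest factor of zero entropy, its \emph{Pinsker factor} $\Pi(X)$. By the theorem of Rokhlin and Sinai \cite{RS}, the automorphisms with trivial Pinsker factor are the \emph{$K$-automorphisms}. This class is closed under factors, inverse limits and direct products. The last of these facts is a case of the product formula $\Pi(X_1\times X_2)=\Pi(X_1)\times\Pi(X_2)$.

The next basic construction is the \emph{relative product}, or relatively independent joining. If $(X_1,\mu_1)$ and $(X_2,\mu_2)$ have a common factor $(Y,\nu)$, with disintegrations $\mu_i=\int\mu_{i,y}\,d\nu(y)$, then $X_1\times_YX_2$ is the diagonal action with the measure
$$
\int\mu_{1,y}\times\mu_{2,y}\,d\nu(y).
$$
A relative product of $K$-automorphisms need not be ergodic. The reason is understood through the work of Furstenberg and Zimmer \cite{Fu,Zi}: the square $X\times_YX$ of an ergodic system fails to be ergodic exactly when $X$ contains a non-trivial isometric extension of $Y$. When the square is ergodic, the extension $X\to Y$ is called \emph{relatively weakly mixing}.

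Much less was known about the other zero entropy factors of $X\times_YX$. The product formula has a relative version \cite{GTW00}, which shows that they all lie in $X_0\times_YX_0$, where $X_0$ is the largest factor of $X$ with zero entropy relative to $Y$. If $X_0=Y$ this settles the matter. If $Y$ has the same finite entropy as $X$, then $X_0=X$ and the formula gives no information. Glasner, Thouvenot and Weiss proved that a generic extension of a $K$-automorphism adds no entropy, is $K$, and is relatively mixing. They recorded the following problem as open \cite[Section 6]{GTW21}.

\begin{quote}
Let $X$ be a Bernoulli shift and $Y$ a factor of full entropy. Can $X\times_YX$ be ergodic without being a $K$-automorphism?
\end{quote}

We show that it cannot. The table compares this with earlier results on a $K$-automorphism $X$ with a factor $Y$.

\begin{center}
\small
\begin{tabular}{r|l|l}
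 & Extension $X\to Y$ & Conclusion\\
\hline
\cite{RS} & $Y$ trivial & $X\times_YX$ is $K$\\
\hline
\cite{Me} & $(T,T^{-1})$ skew product, $T$ weakly mixing & $X\times_YX$ is $K$\\
\hline
\cite{GTW00} & completely positive relative entropy & $X\times_YX$ is $K$\\
\hline
\cite{GTW21} & generic & relative mixing\\
\hline
Theorem \ref{thm:main} & any relatively weakly mixing extension & $X\times_YX$ is $K$
\end{tabular}
\end{center}

\subsection{Statement of Main Results}

Systems are not assumed to be ergodic or to have finite entropy. The one-point system counts as $K$ and as Bernoulli. We write $X^n_Y$ for the relative product of $n$ copies of $X$ over $Y$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item Let $X_1,X_2$ be $K$-automorphisms with a common factor $Y$. Then $X_1\times_YX_2$ is $K$ if and only if it is weakly mixing.
\item Let $X$ be a $K$-automorphism and $Y$ a factor such that $X\times_YX$ is ergodic. Then $X^n_Y$ is $K$ for all $n\le\infty$. Moreover $\Pi(X\times_YX')=\Pi(X')$ for every extension $X'\to Y$.
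\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} follows from a statement in which only the base is $K$. Distal extensions are recalled in Definition \ref{def:distal}.

\begin{theorem}\label{thm:distal}
Let $Y$ be a $K$-automorphism and let $X_1,X_2$ be arbitrary extensions of $Y$. Then $\Pi(X_1)$ and $\Pi(X_2)$ are independent in $X_1\times_YX_2$, and
$$
\Pi(X_1\times_YX_2)\longrightarrow\Pi(X_1)\times\Pi(X_2)
$$
is a distal extension.
\end{theorem}

Behind Theorem \ref{thm:distal} there is an exact formula, valid for every countably infinite amenable group $\Gamma$. By a \emph{compact cover} $(E,G)$ of $\Gamma$ we mean a topological group $E$ with a compact metrizable open normal subgroup $G$ and an identification $E/G=\Gamma$. An \emph{$E$-space} is a Polish space with a continuous action of $E$ and an invariant probability measure of full support. If $V$ is an $E$-space, then the space of orbits $V/G$ is a measure preserving $\Gamma$-system. Products of $E$-spaces carry the diagonal action.

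\begin{theorem}\label{thm:formula}
Let $\Gamma$ be a countably infinite amenable group.
\begin{enumerate}[(a)]
\item Let $Y$ be a $\Gamma$-system of completely positive entropy, with extensions $X_1,X_2$. There exist a compact cover $(E,G)$ of $\Gamma$, two $E$-spaces $W_1,W_2$, and an isomorphism
\begin{equation}\label{eq:formula}
\Pi(X_1\times_YX_2)\cong(W_1\times W_2)/G
\end{equation}
which carries $\Pi(X_i)$ onto $W_i/G$. If $X_i$ has completely positive entropy, then $G$ is transitive on $W_i$.
\item Conversely, let $(E,G)$, $W_1$, $W_2$ be such that $(W_1\times W_2)/G$ has zero entropy. Then \eqref{eq:formula} holds for some extensions $X_1,X_2$ of a Bernoulli action $Y$. If $G$ is transitive on $W_i$, then $X_i$ can be taken to be Bernoulli.
\end{enumerate}
\end{theorem}

If $W_i=G/L_i$, the right side of \eqref{eq:formula} is the double coset space $L_1\backslash G/L_2$. So the Pinsker factors of relative products of Bernoulli actions are exactly the zero entropy systems of this double coset form.

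We record two further consequences. Recall that an automorphism is \emph{mildly mixing} if it has no non-trivial rigid factor.

\begin{corollary}\label{cor:mild}
A weakly mixing relative product of two mildly mixing automorphisms is mildly mixing.
\end{corollary}

\begin{corollary}\label{cor:GH}
Let $X_1,X_2,\dots$ be $K$-automorphisms of the same finite entropy $h>0$. They have a common Bernoulli factor over which their relative product is a $K$-automorphism of entropy $h$. Consequently, every finitely observable isomorphism invariant of non-Bernoulli $K$-processes is a function of the entropy.
\end{corollary}

The existence of a common $K$-extension of the same entropy, and the consequence for finitely observable invariants, were asked about by Gutman and Hochman \cite[Section 5]{GH}. Some such extension can also be obtained from Austin's weak Pinsker theorem \cite{Au}. Our proof does not use that theorem.

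\subsection{Some Observations on the Hypotheses}

Theorem \ref{thm:main} is false for $\Z^2$. Let $X=(\Z/2\Z)^{\Z^2}$ with Haar measure, and let $Y$ be its image under the surjective endomorphism $\pi(x)_n=x_n+x_{n+e_1}+x_{n+e_2}$. Then $X\times_YX\cong X\times\ker\pi$, and $\ker\pi$ is Ledrappier's mixing system of zero entropy \cite{Le}. Thus a proof must use some property of $\Z$ which is not shared by all amenable groups. Theorem \ref{thm:formula} shows that every counterexample is algebraic, and the property we then use is the theorem of Rokhlin and Yuzvinskii on automorphisms of compact groups.

In Theorem \ref{thm:main}(a) weak mixing cannot be replaced by ergodicity, and in Theorem \ref{thm:distal} ``distal'' cannot be replaced by ``compact''. Indeed, let $G=W_1=W_2=\T^2$ and $E=G\rtimes_\alpha\Z$, where $\alpha(s,t)=(s,s+t)$. Let $G$ act by translations. Let the generator of $\Z$ act by $\alpha$ on $W_1$ and by $\alpha+(\theta,0)$ on $W_2$, with $\theta$ irrational. Theorem \ref{thm:formula}(b) gives a relative product of two Bernoulli shifts whose Pinsker factor is the ergodic map $(s,t)\mapsto(s+\theta,s+t)$.

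Finally, the conclusion of Theorem \ref{thm:main} cannot be improved for Bernoulli shifts, and the assumption on $Y$ in Theorem \ref{thm:distal} cannot be dropped.

\begin{proposition}\label{prop:examples}
\begin{enumerate}[(i)]
\item The uniform Bernoulli shift $X$ on four symbols has a factor $Y$ of full entropy such that $X\times_YX$ is $K$ and not Bernoulli.
\item There is an extension $X\to Y$ of ergodic automorphisms with $\Pi(X)=\Pi(Y)$ such that $\Pi(X\times_YX)$ is not a distal extension of $\Pi(Y)$.
\end{enumerate}
\end{proposition}

Several of our tools are borrowed. The use of infinitely many conditionally independent copies in Lemma \ref{lem:cond} comes from the theory of joinings, see Lema\'nczyk, Parreau and Thouvenot \cite{LPT}. Lemma \ref{lem:reconstruct} is a form of Gromov's reconstruction theorem \cite{Gr}, with Vershik's proof \cite{Ve}. Compactness of the symmetry group of a function of several variables is due to Vershik and Hab\"ock \cite{VH}. Lov\'asz and Szegedy \cite{LS} described the orbits of this group by rooted sampling. The role of $G$ is analogous to that of a binding group in stability theory \cite{Pi}.

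\subsection{Plan of the paper}

Section \ref{sec:def} contains definitions and two lemmas on the Pinsker factor. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and the corollaries from Theorem \ref{thm:distal}. In Section \ref{sec:discussion} we prove Theorems \ref{thm:distal} and \ref{thm:formula}(a), assuming three propositions. The main one is Proposition \ref{prop:model}, which produces the compact group and is proved in Section \ref{sec:model}. The other two concern $\Gamma=\Z$ and are proved in Section \ref{sec:groups}. Theorem \ref{thm:formula}(b) is proved in Section \ref{sec:real}, and Proposition \ref{prop:examples} in the Appendix.

\section{Relative products and deterministic functions}\label{sec:def}

\subsection{Extensions}

A \emph{system} is a measure preserving Borel action of $\Gamma$ on a standard probability space. For an extension $\pi:(X,\mu)\to(Y,\nu)$ we write $X_y=\pi^{-1}(y)$ and $\mu=\int\mu_y\,d\nu(y)$. After removing invariant null sets we assume that $\pi$ is equivariant everywhere, and that $\mu_y(X_y)=1$ and $\gamma_*\mu_y=\mu_{\gamma y}$ for all $y$ and $\gamma$. Points of a relative product are tuples lying over one point of $Y$, which will always be called $y$. We put $X^0_Y=Y$.

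The next definition is that of \cite[Chapter 6]{Fu}, where ergodicity is not required.

\begin{definition}\label{def:distal}
An extension of automorphisms $(Z',T)\to Z$, with fiber measures $\mu_z$, is \emph{compact} if a dense set of $f\in L^2(Z')$ has the following property. For every $\ve>0$ there are $f_1,\dots,f_r\in L^2(Z')$ such that
$$
\min_i\|f\circ T^j-f_i\|_{L^2(\mu_z)}<\ve\qquad\text{for all $j\in\Z$ and a.e. }z\in Z.
$$
The extension is \emph{distal} if there is an increasing family of factors $(Z_\beta)_{\beta\le\vartheta}$, indexed by a countable ordinal, with $Z_0=Z$ and $Z_\vartheta=Z'$, such that each $Z_{\beta+1}\to Z_\beta$ is compact and $Z_\beta=\bigvee_{\beta'<\beta}Z_{\beta'}$ for limit ordinals $\beta$.
\end{definition}

A non-trivial distal extension of the one-point system has a non-constant eigenfunction. Indeed, in the first non-trivial $Z_\beta$ every $L^2$ function has a precompact orbit, so $Z_\beta$ has pure point spectrum.

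\subsection{Deterministic functions}\label{sec:class}

We will need only formal properties of zero entropy. In order to obtain Corollary \ref{cor:mild} at the same time, we fix a class $\cC$ of systems such that:
\begin{enumerate}[(C1)]
\item $\cC$ contains the one-point system, and all its members have zero entropy;
\item $\cC$ is closed under isomorphisms, factors and countable joinings;
\item a finite disjoint union, with positive weights, is in $\cC$ if and only if each piece is.
\end{enumerate}
Classes satisfying (C2) are called characteristic, see \cite{KKLR}. The main example is the class of all zero entropy systems. By (C2) and separability, every system $X$ has a largest factor in $\cC$. \emph{In this section and in Sections \ref{sec:discussion}--\ref{sec:groups}, $\Pi(X)$ denotes this factor.} We will prove Theorem \ref{thm:distal} in this generality, under the assumption that $\Pi(Y)$ is trivial.

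A Borel map from $X$ to a standard Borel space is \emph{deterministic} if it is $\Pi(X)$-measurable modulo null sets. Equivalently, the factor which it generates is in $\cC$. Hence a map is deterministic if and only if its lift to a given extension is. By (C2) and (C3), a map on a finite disjoint union is deterministic if and only if its restriction to each piece is.

\begin{lemma}\label{lem:cond}
Let $U$ be a factor of $V$. If $f\in L^2(V)$ is deterministic, then so is $\mathbb E(f\mid U)$.
\end{lemma}

\begin{proof}
On $V^\infty_U$ the functions $f(v_1),f(v_2),\dots$ are deterministic. Given $U$, they are independent and identically distributed. So their averages, which are deterministic, converge in $L^2$ to $\mathbb E(f\mid U)$.
\end{proof}

Let $(X,\mu)$ and $(X',\mu')$ be extensions of $Y$. A bounded Borel function $f$ on $X\times_YX'$ defines a pseudometric on each fiber $X_y$ by
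$$
d_f(x_1,x_2)=\|f(x_1,\cdot)-f(x_2,\cdot)\|_{L^2(\mu'_y)}.
$$
We regard $d_f$ as a function on $X^2_Y$.

\begin{lemma}\label{lem:metric}
\begin{enumerate}[(i)]
\item If $f$ is deterministic, then $d_f$ is deterministic.
\item If $d_f$ is constant a.e., then $f$ is a.e. equal to a function of the $X'$ coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $|f(x_1,u)-f(x_2,u)|^2$ on $X^2_Y\times_YX'$ is deterministic, and its conditional expectation on $X^2_Y$ is $d_f^2$. Apply Lemma \ref{lem:cond}.

(ii) Since $L^2(\mu'_y)$ is separable, for every $\ve>0$ the fiber $X_y$ is a countable union of Borel sets of $d_f$-diameter less than $\ve$. So $\{d_f<\ve\}$ has positive $\mu_y\times\mu_y$ measure for every $y$. The constant is therefore $0$, and this is the assertion.
\end{proof}

The two parts together give the following.

\begin{corollary}\label{cor:base}
If $\Pi(X^2_Y)$ is trivial, then $\Pi(X\times_YX')=\Pi(X')$ for every extension $X'\to Y$.
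\end{corollary}

\section{Theorem \ref{thm:distal} implies Theorem \ref{thm:main} and the corollaries}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The factor $Y$ is $K$, and $\Pi(X_1)$, $\Pi(X_2)$ are trivial. By Theorem \ref{thm:distal}, $\Pi(X_1\times_YX_2)$ is a distal extension of the one-point system. If it is non-trivial, then $X_1\times_YX_2$ has a non-constant eigenfunction. Conversely, $K$-automorphisms are weakly mixing.

(b) Let $f$ be an eigenfunction of $X^2_Y$. By ergodicity $|f|$ is constant, so $f$ is bounded. The eigenvalue has modulus one, so $d_f$ is invariant, and hence constant. By Lemma \ref{lem:metric}(ii), $f$ is an eigenfunction of $X$, and so it is constant. Thus $X^2_Y$ is weakly mixing, and it is $K$ by (a).

Corollary \ref{cor:base} now gives the formula for $\Pi(X\times_YX')$. Taking $X'=X^{n-1}_Y$ shows by induction that $X^n_Y$ is $K$ for finite $n$. The system $X^\infty_Y$ is the inverse limit of these, so it is $K$ as well.
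\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mild}]
Fix a sequence $n_j\to\infty$, and let $\cC$ be the class of automorphisms $T$ such that $f\circ T^{n_j}\to f$ for every $f\in L^2$. Rigid systems have zero entropy, and (C2), (C3) are clear. If $X_1,X_2$ are mildly mixing, then $X_1$, $X_2$ and $Y$ have no non-trivial factor in $\cC$. By Theorem \ref{thm:distal} for the class $\cC$, the largest factor of $X_1\times_YX_2$ in $\cC$ is a distal extension of the one-point system. By weak mixing it is trivial. The sequence was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GH}]
By Sinai's theorem, $X_i$ has a Bernoulli factor $B_i$ of entropy $h$. By the Furstenberg--Zimmer theorem \cite{Fu,Zi}, there is an intermediate factor $D_i$ such that $X_i\to D_i$ is relatively weakly mixing and $D_i\to B_i$ is a countable tower of isometric extensions and inverse limits. All members of the tower are weakly mixing, being factors of $X_i$. A weakly mixing isometric extension of a Bernoulli shift is Bernoulli \cite{Ru}, and so is an inverse limit of Bernoulli shifts \cite{Or}. Hence $D_i$ is Bernoulli, of entropy $h$.

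By Ornstein's isomorphism theorem we may identify all the $D_i$ with one system $Y$. By Theorem \ref{thm:main}(b) and induction, $X_1\times_Y\dots\times_YX_n$ is $K$ for every $n$, and so is the infinite relative product. Its entropy is $h$, since each $X_i$ has zero entropy relative to $Y$.

If $X_1$ is not Bernoulli, then neither is the relative product, because factors of Bernoulli shifts are Bernoulli \cite{Or}. The last assertion now follows from \cite[Theorem 3.1]{GH}: a finitely observable invariant, defined on an ergodic system of finite entropy and on a factor of the same entropy, takes the same value on both.
\end{proof}

\section{Discussion and proof of Theorems \ref{thm:distal} and \ref{thm:formula}(a)}\label{sec:discussion}

\subsection{Some Explanation}

The deterministic functions on $X^2_Y$ turn each fiber $X_y$ into a metric measure space, through the pseudometrics $d_f$. Sample infinitely many points of one fiber and record their mutual distances. This record is deterministic, and it determines the fiber up to isomorphism. So the isomorphism type of the fiber is a deterministic function of $y$. If $\Pi(Y)$ is trivial, all fibers are copies of one space $W$.

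The identification of a fiber with $W$ is unique up to the symmetry group $G$ of $W$, which is compact. Thus a pair of points in a fiber has a well defined position in $W^2/G$. We will show that this position generates $\Pi(X^2_Y)$.

The dynamics need not preserve the metric of $W$, but it normalizes $G$. For $\Gamma=\Z$ it therefore induces an automorphism of $G$. If this automorphism were ergodic on a non-trivial subgroup, the distance between two points of a fiber would be a process of positive entropy. Ruling this out leads to the distal tower.

\subsection{Three propositions which imply the theorems}

\begin{proposition}\label{prop:model}
Let $X\to Y$ be an extension of $\Gamma$-systems with $\Pi(Y)$ trivial. There exist a compact cover $(E,G)$ of $\Gamma$, an $E$-space $(W,m)$, and factor maps $p_n:X^n_Y\to W^n/G$ for $n=1,2$, such that:
\begin{enumerate}
\item $G$ acts faithfully on $W$ and preserves a bounded compatible metric $d$;
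\item the two projections of $p_2(x_1,x_2)$ to $W/G$ are $p_1(x_1)$ and $p_1(x_2)$;
\item the factor defined by $p_n$ is $\Pi(X^n_Y)$;
\item if $X$ is given as the disjoint union, with equal weights, of two extensions $X_1,X_2$ of $Y$, then $W$ is the disjoint union of two open $E$-invariant sets $W_1,W_2$ with $X_i=p_1^{-1}(W_i/G)$.
\end{enumerate}
\end{proposition}

For a compact cover $(E,G)$ of $\Z$ we fix $R\in E$ lying over $1$, and put $\alpha(g)=RgR^{-1}$ for $g\in G$. Consider the following condition.
\begin{itemize}
\item[$(*)$] If $N\ne\{1\}$ is a closed subgroup of $G$ and $\alpha(N)=N$, then $\alpha$ is not ergodic for the Haar measure of $N$.
\end{itemize}

\begin{proposition}\label{prop:noerg}
If $\Gamma=\Z$, then the cover in Proposition \ref{prop:model} satisfies $(*)$.
\end{proposition}

\begin{proposition}\label{prop:tower}
Let $(E,G)$ be a compact cover of $\Z$ satisfying $(*)$, and let $W_1,W_2$ be $E$-spaces. Then $(W_1\times W_2)/G\to W_1/G\times W_2/G$ is a distal extension.
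\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:distal} and \ref{thm:formula}(a)]
Apply Proposition \ref{prop:model} to $X=X_1\sqcup X_2$, and normalize $m$ on $W_1$ and on $W_2$. The system $X^2_Y$ is the disjoint union of the four systems $X_i\times_YX_j$. By 2 and 4,
$$
X_1\times_YX_2=p_2^{-1}\big((W_1\times W_2)/G\big).
$$
The deterministic functions on one piece of a disjoint union are the restrictions of the deterministic functions on the union. So by 3, the restriction of $p_2$ gives the isomorphism \eqref{eq:formula}, and the restriction of $p_1$ identifies $\Pi(X_i)$ with $W_i/G$. These identifications are compatible by 2. In particular $\Pi(X_1)$ and $\Pi(X_2)$ are independent.

If $\Pi(X_i)$ is trivial, then one $G$-orbit in $W_i$ has full measure. This orbit is compact and the measure has full support, so the orbit is $W_i$. This proves Theorem \ref{thm:formula}(a). For $\Gamma=\Z$, Propositions \ref{prop:noerg} and \ref{prop:tower} then give Theorem \ref{thm:distal}.
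\end{proof}

\section{Construction of $W$ and $G$, proof of Proposition \ref{prop:model}}\label{sec:model}

\subsection{A generating family for $\Pi(X^2_Y)$}

Choose a countable set $\cF$ of bounded deterministic Borel functions on $X^2_Y$ which is dense in $L^2(\Pi(X^2_Y))$, is a vector space over $\Q(i)$, and is closed under $f\mapsto f\circ\gamma$ for $\gamma\in\Gamma$. In the situation of 4 we also require that $\cF$ contains the function $f_*(x_1,x_2)=1_{X_1}(x_1)$.

It is convenient to use inner products rather than distances. For $f\in\cF$ put
$$
k_f(x_1,x_2)=\int f(x_1,u)\overline{f(x_2,u)}\,d\mu_y(u).
$$
By Lemma \ref{lem:cond}, $k_f$ is deterministic on $X^2_Y$, and $x\mapsto k_f(x,x)$ is deterministic on $X$.

\begin{lemma}\label{lem:span}
The functions $k_f$, $f\in\cF$, span a dense subspace of $L^2(\Pi(X^2_Y))$.
\end{lemma}

\begin{proof}
Regard $\phi\in L^2(X^2_Y)$ as a family of Hilbert--Schmidt operators $\phi_y$ on $L^2(\mu_y)$. Products and adjoints are given by
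$$
(\phi*\psi)(x_1,x_2)=\int\phi(x_1,u)\psi(u,x_2)\,d\mu_y(u),\qquad \phi^*(x_1,x_2)=\overline{\phi(x_2,x_1)}.
$$
Thus $k_f=f*f^*$. By polarization, the span of the $k_f$ contains $f*\psi^*$ for all $f,\psi\in\cF$.

Suppose that $\phi\in L^2(\Pi(X^2_Y))$ is orthogonal to this span. Then
$$
\langle\phi*\psi,f\rangle=\langle\phi,f*\psi^*\rangle=0\qquad(f,\psi\in\cF).
$$
The function $\phi*\psi$ is in $L^2$, and it is deterministic by Lemma \ref{lem:cond}. Hence $\phi*\psi=0$ for all $\psi\in\cF$. The flip is an automorphism of the system $X^2_Y$, so $\phi^*$ is deterministic. Choose $\psi_j\in\cF$ converging to $\phi^*$ in $L^2$. Along a subsequence, $(\psi_j)_y\to\phi_y^*$ in Hilbert--Schmidt norm for a.e. $y$. So $\phi_y\phi_y^*=0$ for a.e. $y$, and $\phi=0$.
\end{proof}

\subsection{Gram spaces}

Let $b_f=\sup|f|$, and fix numbers $c_f>0$ with $\sum_{f\in\cF}c_fb_f<\infty$.

\begin{definition}
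A \emph{Gram space} is a set $W$ with positive semidefinite kernels $k_f:W\times W\to\C$, $f\in\cF$, and a measure $m$, such that $|k_f|\le b_f^2$, the function
$$
d(w,w')=\sum_{f\in\cF}c_f\big(k_f(w,w)+k_f(w',w')-2\operatorname{Re}k_f(w,w')\big)^{1/2}
$$
is a complete separable metric, and $m$ is a Borel probability measure of full support. An \emph{isomorphism} of Gram spaces is a bijection which preserves every $k_f$ and the measure.
\end{definition}

The metric $d$ is bounded, and isomorphisms are isometries. By the Cauchy--Schwarz inequality each $k_f$ is Lipschitz.

A sequence $(w_i)_{i\ge1}$ in $W$ has an \emph{array} $(k_f(w_i,w_j))_{f,i,j}$. The array lies in a fixed countable product of closed discs. Let $\cP$ be the compact metrizable space of probability measures on this product. For $n\ge0$ and $w_1,\dots,w_n\in W$, let
$$
\Lambda(W;w_1,\dots,w_n)\in\cP
$$
be the law of the array when $w_{n+1},w_{n+2},\dots$ are chosen independently with law $m$.

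\begin{lemma}\label{lem:reconstruct}
We have $\Lambda(W;w_1,\dots,w_n)=\Lambda(W';w_1',\dots,w_n')$ if and only if there is an isomorphism $W\to W'$ which sends $w_i$ to $w_i'$ for all $i\le n$.
\end{lemma}

\begin{proof}
One implication is clear. Suppose that the laws agree. Almost every continuation of $w_1,\dots,w_n$ is equidistributed for $m$. So the arrays of equidistributed continuations form an analytic set of full measure. The same holds in $W'$, and the two sets must meet.

We obtain equidistributed continuations $(w_i)$ and $(w_i')$ with the same array. Both are dense, since the measures have full support. The map $w_i\mapsto w_i'$ is well defined and isometric, so it extends to an isometry of $W$ onto $W'$. The extension preserves the kernels by continuity, and the measure by equidistribution.
\end{proof}

\begin{lemma}\label{lem:compact}
The automorphism group $G$ of a Gram space $W$ is compact and metrizable in the topology of pointwise convergence. For every $n\ge1$, the map $\Lambda(W;\cdot)$ induces a Borel isomorphism $\Lambda_n$ of $W^n/G$ onto a Borel subset of $\cP$.
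\end{lemma}

\begin{proof}
As a group of isometries of a separable metric space, $G$ is a metrizable topological group acting continuously. For $w\in W$ and $\ve>0$, all balls of radius $\ve$ centered in $Gw$ have the same positive measure. So $Gw$ is totally bounded, and its closure is compact.

Given a sequence $(g_j)$ in $G$, pass to a subsequence along which $g_j$ and $g_j^{-1}$ converge on a countable dense set, and hence everywhere. The limits are mutually inverse isometries. They preserve the kernels by continuity, and $m$ by dominated convergence. Thus $G$ is compact.

It follows that $W^n/G$ is a Polish space. The map $\Lambda_n$ is continuous by dominated convergence, and injective by Lemma \ref{lem:reconstruct}. An injective Borel map between Polish spaces is a Borel isomorphism onto a Borel set \cite[Section 15.A]{Ke}.
\end{proof}

\subsection{The fibers as Gram spaces}

For $y\in Y$ let
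$$
H_y=\prod_{f\in\cF}\{v\in L^2(\mu_y):\|v\|\le b_f\},\qquad k_f(v,v')=\langle v_f,v_f'\rangle .
$$
The associated metric $d$ is complete and separable, and it induces the product topology. Define $\Phi:X_y\to H_y$ by $\Phi(x)=(f(x,\cdot))_{f\in\cF}$. Then
\begin{equation}\label{eq:kernel}
k_f(\Phi x_1,\Phi x_2)=k_f(x_1,x_2).
\end{equation}
Let $m_y=\Phi_*\mu_y$ and let $W^y\subset H_y$ be its support. Then $(W^y,m_y)$ is a Gram space.

For $\gamma\in\Gamma$, a \emph{$\gamma$-isomorphism} of Gram spaces is a measure preserving homeomorphism $A$ such that
$$
k_f(Aw,Aw')=k_{f\circ\gamma}(w,w')\qquad\text{for all }f,w,w'.
$$
If $A$ is a $\gamma$-isomorphism and $A'$ is a $\delta$-isomorphism, then $AA'$ is a $\gamma\delta$-isomorphism and $A^{-1}$ is a $\gamma^{-1}$-isomorphism. The $1$-isomorphisms are the isomorphisms.

The map
$$
\gamma_y:H_y\to H_{\gamma y},\qquad (\gamma_yv)_f=v_{f\circ\gamma}\circ\gamma^{-1},
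$$
permutes the coordinates and applies a unitary operator to each, so it is a homeomorphism. It satisfies $\gamma_y\Phi(x)=\Phi(\gamma x)$. Hence it sends $m_y$ to $m_{\gamma y}$, and it restricts to a $\gamma$-isomorphism $W^y\to W^{\gamma y}$.

We have $\Phi(x)\in W^y$ exactly when $\mu_y\{x':d(\Phi x,\Phi x')<1/j\}>0$ for all $j\ge1$. By \eqref{eq:kernel} this condition defines a Borel subset of $X$. The subset is invariant and has full measure in every fiber, and we discard its complement.

\begin{lemma}\label{lem:lambda}
For every $n\ge0$ the map
$$
\lambda_n:X^n_Y\to\cP,\qquad \lambda_n(x_1,\dots,x_n)=\Lambda(W^y;\Phi x_1,\dots,\Phi x_n),
$$
is Borel and deterministic.
\end{lemma}

\begin{proof}
Let $\psi$ be a continuous function on the space of arrays. The function
$$
F(x_1,x_2,\dots)=\psi\big((k_f(x_i,x_j))_{f,i,j}\big)
$$
on $X^\infty_Y$ is Borel and deterministic, since every entry of the array is. By \eqref{eq:kernel}, the integral of $\psi$ against $\lambda_n(x_1,\dots,x_n)$ is obtained by integrating $F$ over $x_{n+1},x_{n+2},\dots$. So it is a Borel version of $\mathbb E(F\mid X^n_Y)$, which is deterministic by Lemma \ref{lem:cond}. Countably many such integrals generate the Borel structure of $\cP$.
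\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}

Since $\Pi(Y)$ is trivial, $\lambda_0$ is constant a.e. After removing an invariant null set from $Y$, it is constant everywhere. By Lemma \ref{lem:reconstruct} with $n=0$, there are a Gram space $(W,m)$ and isomorphisms $\iota_y:W^y\to W$ for all $y$. We do not need $\iota_y$ to depend measurably on $y$.

\paragraph{The cover.} Let $G$ be the automorphism group of $W$, and let
$$
E=\{(\gamma,A):\gamma\in\Gamma,\ A:W\to W\text{ is a $\gamma$-isomorphism}\}.
$$
This is a group. Its projection to $\Gamma$ has kernel $G$. The projection is onto, because $\iota_{\gamma y}\gamma_y\iota_y^{-1}$ is a $\gamma$-isomorphism. The group $G$ is compact by Lemma \ref{lem:compact}. Conjugation by an element of $E$ is continuous on $G$, since each $A$ is a homeomorphism. So declaring $G$ open makes $(E,G)$ a compact cover of $\Gamma$ and $W$ an $E$-space. Property 1 is clear.

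\paragraph{The factor maps.} Define
$$
p_n(x_1,\dots,x_n)=G\cdot(\iota_y\Phi x_1,\dots,\iota_y\Phi x_n)\in W^n/G.
$$
Property 2 is immediate. We have $p_n=\Lambda_n^{-1}\circ\lambda_n$, so $p_n$ is Borel and deterministic by Lemmas \ref{lem:compact} and \ref{lem:lambda}. For every $y$ it sends $\mu_y^n$ to the image of $m^n$ in $W^n/G$. It is equivariant because
$$
\iota_{\gamma y}\Phi(\gamma x)=(\iota_{\gamma y}\gamma_y\iota_y^{-1})\,\iota_y\Phi(x).
$$

\paragraph{Property 3.} The kernels $k_f$ on $W^2$ are $G$-invariant. So by \eqref{eq:kernel}, each function $k_f$ on $X^2_Y$ is a Borel function of $p_2$. By Lemma \ref{lem:span}, the factor defined by $p_2$ is all of $\Pi(X^2_Y)$.

Now let $\phi$ be a bounded deterministic function on $X$. Then $\phi(x_1)=\Psi(p_2(x_1,x_2))$ a.e., for some bounded Borel function $\Psi$. Integrating over $x_2$ gives
$$
\phi(x)=\int\Psi\big(G\cdot(\iota_y\Phi x,w)\big)\,dm(w)\qquad\text{for a.e. }x.
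$$
Since $m$ is $G$-invariant, the right side is a Borel function of $p_1(x)$. So the factor defined by $p_1$ is $\Pi(X)$.

\paragraph{Property 4.} The function $\kappa(w)=k_{f_*}(w,w)$ is continuous on $W$. It is $E$-invariant, because $f_*\circ\gamma=f_*$. It satisfies $\kappa(\iota_y\Phi x)=1_{X_1}(x)$, and the points $\iota_y\Phi x$ are dense. So $\kappa$ takes only the values $0$ and $1$. Put $W_1=\{\kappa=1\}$ and $W_2=\{\kappa=0\}$. \qed

\section{Automorphisms of compact groups, proofs of Propositions \ref{prop:noerg} and \ref{prop:tower}}\label{sec:groups}

In this section $\Gamma=\Z$. We use the theorem of Rokhlin \cite{Ro} (abelian case) and Yuzvinskii \cite{Yu} (general case): \emph{a continuous automorphism of a compact metrizable group which is ergodic for Haar measure is a $K$-automorphism.}

\subsection{Proof of Proposition \ref{prop:noerg}}

Let $N\subset G$ be a closed subgroup with $\alpha(N)=N$ on which $\alpha$ is ergodic. Then $(N,\alpha)$ is $K$, and so is its Cartesian square. By (C1), $\Pi(N\times N)$ is trivial.

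Consider $\alpha\times R\times R$ on $N\times W\times W$, with the product measure. The map
$$
(h,w,w')\longmapsto G\cdot(w,hw')
$$
is a factor map onto $W^2/G$, because $\alpha(h)Rw'=Rhw'$ and each $h$ preserves $m$. The system $W^2/G$ is in $\cC$, by property 3. So the function $d(w,hw')$ is deterministic.

By Corollary \ref{cor:base}, with trivial base, this function does not depend on $h$. That is, $d(w,hw')=d(w,h'w')$ for almost all $(h,h',w,w')$. Both sides are continuous and the measures have full support, so equality holds everywhere. Taking $h'=1$ and $w'=w$ gives $hw=w$ for all $h\in N$ and $w\in W$. Since $G$ acts faithfully, $N=\{1\}$. \qed

\subsection{A chain of subgroups}

The next lemma iterates the ergodicity criterion of Halmos and Kaplansky \cite{Ha,Kap}.

\begin{lemma}\label{lem:chain}
Assume $(*)$. There is a decreasing family $(N_\beta)_{\beta\le\vartheta}$ of closed subgroups of $G$, normal in $E$ and indexed by a countable ordinal, such that:
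\begin{enumerate}[(i)]
\item $N_0=G$, $N_\vartheta=\{1\}$, and $N_\beta=\bigcap_{\beta'<\beta}N_{\beta'}$ for limit ordinals $\beta$;
\item for each $\beta<\vartheta$ there is a continuous function $\ell:N_\beta\to[0,\infty)$ with $\ell\circ\alpha=\ell$ and $\ell^{-1}(0)=N_{\beta+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $N=N_\beta\ne\{1\}$ has been defined. By $(*)$ there is a non-constant $\alpha$-invariant function in $L^2(N)$. The automorphism $\alpha$ permutes its Peter--Weyl components and preserves their norms. The norms are square summable. So the class of some non-trivial irreducible unitary representation $\rho$ of $N$ has a finite $\alpha$-orbit.

The group $E$ acts by conjugation on the classes of irreducible representations of $N$. Every $G$-orbit is finite: the conjugates of a character form a compact subset of $L^2(N)$, and distinct irreducible characters are orthonormal. Since $E=\bigcup_jR^jG$, the $E$-orbit $\cO$ of $\rho$ is finite. Put
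$$
\ell(h)=\sum_{\sigma\in\cO}\|\sigma(h)-I\|,\qquad N_{\beta+1}=\bigcap_{\sigma\in\cO}\ker\sigma .
$$
The function $\ell$ is invariant under conjugation by $E$. So (ii) holds, and $N_{\beta+1}$ is a proper closed subgroup of $N_\beta$ which is normal in $E$.

At limit ordinals take intersections. A strictly decreasing well ordered family of closed subsets of $G$ is countable. So the construction reaches $\{1\}$ at a countable ordinal.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tower}}

Let $V=W_1\times W_2$. The group $G\times G$ acts on $V$ coordinatewise, and $R$ acts diagonally. Put
$$
G_\beta=\{(g,g')\in G\times G:g^{-1}g'\in N_\beta\},\qquad Z_\beta=V/G_\beta .
$$
Since $N_\beta$ is normal in $E$, the set $G_\beta$ is a closed subgroup normalized by $R$. So the $Z_\beta$ form an increasing family of factors of $(V,R)$, with
$$
Z_0=W_1/G\times W_2/G,\qquad Z_\vartheta=(W_1\times W_2)/G.
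$$

Let $\beta$ be a limit ordinal. As $\beta'\uparrow\beta$, the Haar measure of $G_{\beta'}$ converges weakly to that of $G_\beta$. So the $G_{\beta'}$-averages of a bounded continuous function on $V$ converge to its $G_\beta$-average, pointwise and in $L^2$. Hence $Z_\beta=\bigvee_{\beta'<\beta}Z_{\beta'}$.

It remains to show that $Z_{\beta+1}\to Z_\beta$ is compact. For $h\in N_\beta$ and $v=(w_1,w_2)\in V$ write $h\cdot v=(w_1,hw_2)$.

\paragraph{A dense set of functions.} Consider the functions
$$
f(v)=\int_{G\times G}\psi(a)\phi(av)\,da,
$$
where $\phi$ is a bounded Borel function on $V$ and $\psi$ is continuous on $G\times G$. They are dense in $L^2(V)$. Averaging $f$ over $G_{\beta+1}$ replaces $\psi$ by its average over right translations by $G_{\beta+1}$. So those $f$ for which $\psi$ is right $G_{\beta+1}$-invariant form a dense subset of $L^2(Z_{\beta+1})$.

Fix such an $f$. For all $v\in V$ and $h\in N_\beta$,
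$$
|f(h\cdot v)-f(v)|\le\sup|\phi|\int\big|\psi\big(a(1,h)^{-1}\big)-\psi(a)\big|\,da .
$$
The right side is continuous in $h$ and vanishes on $N_{\beta+1}=\ell^{-1}(0)$, where $\ell$ comes from Lemma \ref{lem:chain}. By compactness of $N_\beta$, it is at most $\omega(\ell(h))$ for some function $\omega$ with $\omega(0)=0$ and $\omega(t)\to0$ as $t\to0$.

\paragraph{Equicontinuity.} For $j\in\Z$ and $v\in V$ define $u_{j,v}(h)=f(R^j(h\cdot v))$ on $N_\beta$. Since $R^j(h'h\cdot v)=\alpha^j(h')\cdot R^j(h\cdot v)$, we have
$$
|u_{j,v}(h'h)-u_{j,v}(h)|\le\omega\big(\ell(\alpha^jh')\big)=\omega(\ell(h')).
$$
So the family $\{u_{j,v}\}$ is bounded and equicontinuous. Given $\ve>0$, the Arzel\`a--Ascoli theorem provides $u_1,\dots,u_r\in C(N_\beta)$ such that each $u_{j,v}$ is at uniform distance less than $\ve$ from some $u_i$.

\paragraph{Approximation on fibers.} For $z\in Z_{\beta+1}$ let $\bar z$ be its image in $Z_\beta$. Choose a Borel section $s:Z_\beta\to V$, and a Borel map $c:Z_{\beta+1}\to N_\beta$ such that $z$ is the $G_{\beta+1}$-orbit of $c(z)\cdot s(\bar z)$. A value $c(z)$ exists because $G_\beta=G_{\beta+1}(\{1\}\times N_\beta)$. Both maps can be chosen Borel, since a Borel set with non-empty compact sections has a Borel uniformization \cite[Theorem 18.18]{Ke}. Then
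$$
f(R^jz)=u_{j,s(\bar z)}(c(z)).
$$
So for every $j$, and on every fiber of $Z_{\beta+1}\to Z_\beta$, the function $f\circ R^j$ is at uniform distance less than $\ve$ from one of $u_1\circ c,\dots,u_r\circ c$. This verifies Definition \ref{def:distal}. \qed

\section{Realization by Bernoulli actions, proof of Theorem \ref{thm:formula}(b)}\label{sec:real}

From now on $\Pi$ is the usual Pinsker factor. We use two theorems of Ornstein and Weiss on countably infinite amenable groups. The orbits of a free ergodic action are, modulo null sets, the orbits of a single automorphism \cite{OW80}. Every factor of a Bernoulli action is Bernoulli \cite{OW87}; in particular Bernoulli actions have completely positive entropy.

Let $(E,G)$ be a compact cover of $\Gamma$, with projection $e\mapsto\bar e$. Let $\Sigma$ be the space of all maps $s:\Gamma\to E$ with $\overline{s(\gamma)}=\gamma$ for every $\gamma$. It is a product of cosets of $G$, and we give it the product of their normalized Haar measures. It is an $E$-space under
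$$
(es)(\gamma)=e\,s(\bar e^{-1}\gamma).
$$
For an $E$-space $V$ put $X(V)=(\Sigma\times V)/G$. This system has $Y=\Sigma/G$ and $V/G$ as factors.

\begin{lemma}\label{lem:real}
For every $E$-space $V$ we have $\Pi(X(V))=\Pi(V/G)$. If $G$ is transitive on $V$, then $X(V)$ is Bernoulli.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:formula}(b)]
Each $G$-orbit in $\Sigma$ contains exactly one $s$ with $s(1)=1$. This identifies $X(V)$, as a measure space over $Y$, with $Y\times V$. It follows that
$$
X(W_1)\times_YX(W_2)=X(W_1\times W_2).
$$
Put $X_i=X(W_i)$, and apply Lemma \ref{lem:real} to a point, to $W_1$, to $W_2$ and to $W_1\times W_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:real}]
Let $B$ be a non-trivial Bernoulli action of $\Gamma$; it is free and ergodic. Let $S$ be an automorphism of $B$ with the same orbits, and write $Sb=\gamma(b)b$. Fix $s_0\in\Sigma$. The function $b\mapsto s_0(\gamma(b))$ generates a cocycle $\hat c:\Z\times B\to E$ over $S$. Put $c(\gamma,b)=\hat c(j,b)$, where $S^jb=\gamma b$. Then $c$ is a cocycle for the action of $\Gamma$, and $\overline{c(\gamma,b)}=\gamma$ by freeness.

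Let $\Gamma$ act on $B\times\Sigma\times V$ by
$$
\gamma(b,s,v)=(\gamma b,\,c(\gamma,b)s,\,c(\gamma,b)v).
$$
The system $X(V)$ is a factor of this action. Replace the coordinate $s$ by $t\in G^\Gamma$, where $t(\gamma)=c(\gamma^{-1},b)s(\gamma)$. Given $(b,v)$, the values $t(\gamma)$ are independent and Haar distributed. The element $\delta\in\Gamma$ changes $t(\gamma)$ into
$$
c(\gamma^{-1},\delta b)\,c(\delta,b)\,s(\delta^{-1}\gamma)=t(\delta^{-1}\gamma).
$$
So the action is the direct product of the Bernoulli action $G^\Gamma$ and the skew product on $B\times V$.

By Corollary \ref{cor:base}, with trivial base, a deterministic function on $X(V)$ is a function of $(b,v)$. It is also a $G$-invariant function of $(s,v)$. Since $b,s,v$ are independent, it is a $G$-invariant function of $v$. This proves the first assertion.

Suppose that $G$ is transitive on $V$, and fix $o\in V$. The stabilizer of $o$ in $E$ meets every coset of $G$. So we may choose $s_0$, and hence $c$, with values in this stabilizer. Then the map $(b,s)\mapsto G\cdot(s,o)$ from $B\times\Sigma$ to $X(V)$ is equivariant. It preserves the measure, because $G\cdot(s,go)=G\cdot(g^{-1}s,o)$ for $g\in G$. Thus $X(V)$ is a factor of the Bernoulli action $B\times\Sigma\cong B\times G^\Gamma$.
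\end{proof}

\section*{Appendix: Proof of Proposition \ref{prop:examples}}

Let $\Xi$ be an ergodic process $(\xi_n)_{n\in\Z}$ with values $\pm1$. Define $S_0=0$ and $S_{n+1}=S_n+\xi_n$ for $n\in\Z$. Assume that this walk is recurrent, so that
$$
\tau(n)=\max\{j<n:S_j=S_n\}
$$
is almost surely defined for every $n$. Let $B$ be the process $(a_n)$ of independent uniform elements of $\Z/2\Z$, and let $X=\Xi\times B$. Let $Y$ be the factor generated by the stationary process $(\xi_n,b_n)$, where $b_n=a_n-a_{\tau(n)}$.

For fixed $\xi$, the map $a\mapsto b$ is a continuous surjective endomorphism of $(\Z/2\Z)^\Z$. So $b$ is uniformly distributed and independent of $\xi$. Hence $Y$ is isomorphic to $X$, and it has full entropy. The kernel of the endomorphism consists of the sequences $(c_{S_n})_{n\in\Z}$ with $c\in(\Z/2\Z)^\Z$.

A point of $X\times_YX$ is a triple $(\xi,a,a')$. Given $\xi$, the difference $a'-a$ is uniformly distributed on the kernel and independent of $a$. Therefore
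$$
X\times_YX\cong B\times Z,
$$
where $Z$ is the process $(\xi_n,c_{S_n})$, and $c$ is uniformly distributed and independent of $\xi$.

(i) Let the $\xi_n$ be independent and symmetric. Then $X$ is the uniform Bernoulli shift on four symbols, and $Z$ is the $(T,T^{-1})$ transformation. It is $K$ by \cite{Me} and not Bernoulli by \cite{Kal}. Since factors of Bernoulli shifts are Bernoulli, $B\times Z$ is $K$ and not Bernoulli.

(ii) Let $\theta$ be the golden mean, and let $t$ be uniformly distributed on $\T$. Put $\xi_n=1$ if $t+n\theta\in[0,1/2)$ and $\xi_n=-1$ otherwise. By Conze and Keane \cite{CK}, the cylinder map $(t,j)\mapsto(t+\theta,j+\xi_0)$ on $\T\times\Z$ is conservative and ergodic. The process $\Xi$ has zero entropy, so $\Pi(X)=\Pi(Y)=\Xi$. The walk visits $o(n)$ sites in $n$ steps, so $Z$ has zero entropy too. Hence $\Pi(X\times_YX)=Z$.

Let $\sigma$ be the shift on pairs $\mathbf c=(c,c')$ of independent uniformly distributed sequences. The system $Z\times_\Xi Z$ is a factor of $(t,\mathbf c)\mapsto(t+\theta,\sigma^{\xi_0}\mathbf c)$. Let $F$ be a bounded invariant function of this map. The $L^2$-valued function $(t,j)\mapsto F(t,\sigma^j\,\cdot)$ is invariant under the cylinder map, so it is constant. Thus $F$ does not depend on $t$ and is $\sigma$-invariant, and so it is constant.

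We conclude that $Z\to\Xi$ is a non-trivial relatively weakly mixing extension. Such an extension contains no non-trivial compact extension of $\Xi$ \cite[Chapter 6]{Fu}, so it is not distal. \qed

\end{document}
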